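\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\bin}{\mathsf{bin}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\hash}{\texttt{\#}}
\newcommand{\sep}{\texttt{\$}}
\DeclareMathOperator{\polylog}{polylog}

\title{Testing properties that are decidable in small space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

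\begin{abstract}
An $\epsilon$-tester for a language $L$ queries a word of length $n$ and decides whether it belongs to $L$ or is at Hamming distance at least $\epsilon n$ from $L$. Languages decidable in space $o(\log\log n)$ are regular, so they have testers with constant query complexity. Lachish, Newman, and Shapira (Comput.\ Complexity, 2008) conjectured that, in general, a language decidable in space $s(n)$ can be tested with $2^{O(s(n))}$ queries.

We disprove this conjecture by the largest possible margin. We construct a binary language that is decidable deterministically in space $O(\log\log n)$ and requires $\Omega(n)$ queries to test, even for adaptive testers with two-sided error and for quantum testers. At this space bound, both the conjectured upper bound and the best earlier lower bound are polylogarithmic. The worst-case query complexity of languages in space $s(n)$ therefore jumps from constant to linear at $s(n)=\log\log n$.

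Our main tool is a recursive secret-sharing scheme that retains linear distance and linear privacy through an unbounded number of levels. It resembles a recursion that Chandramouleeswaran, Newman, Pelleg, and Varma used for testing order patterns. We also obtain a linear lower bound for oblivious read-once branching programs of quasipolynomial width.
\end{abstract}

\section{Introduction}

A basic goal of property testing~\cite{RS96,GGR98} is to explain which properties can be tested with few queries. One would like an explanation in terms of standard complexity measures: if a property is easy to decide after reading the whole input, must it be easy to test from a small part of the input? For time complexity the answer is negative, since even properties defined by 3CNF formulas can require a linear number of queries~\cite{BHR05}.

Space complexity has looked more promising. Alon, Krivelevich, Newman, and Szegedy~\cite{AKNS01} proved that every regular language can be $\epsilon$-tested with $\widetilde O(1/\epsilon)$ queries. By a classical gap theorem~\cite{SHL65,HU69}, every language decidable in space $o(\log\log n)$ is regular, so their result covers all of these languages.

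Lachish, Newman, and Shapira~\cite{LNS08} studied larger space bounds. For space bounds $s(n)$ between $\log\log n$ and $\log n$, they constructed languages decidable in space $O(s(n))$ whose query complexity is $2^{\Omega(s(n))}$. They conjectured that no language is harder than this.

\begin{conjecture}[\cite{LNS08}]\label{conj}
For every fixed $\epsilon>0$, every language decidable in space $s(n)$ can be $\epsilon$-tested with $2^{O(s(n))}$ queries.
\end{conjecture}

The conjecture is trivial for $s(n)=\Omega(\log n)$. It predicts $n^{o(1)}$-query testers for all languages of space complexity $o(\log n)$, and $\polylog n$-query testers at space $O(\log\log n)$. To our knowledge it has remained open, and the lower bound of~\cite{LNS08} has not been improved in this range.

\subsection{Our results}

We determine the worst-case query complexity of testing languages in $\DSPACE(s)$ on both sides of $\log\log n$. Table~\ref{table} compares our bounds with the earlier ones.

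\paragraph{Space vs.\ queries.}
Our main result is that the smallest amount of space in which a nonregular language can be decided already suffices for a language that is as hard to test as any other.

\begin{theorem}\label{thm:main}
There is a language $L\subseteq\{0,1\}^*$ with the following properties.
\begin{enumerate}
\item A deterministic Turing machine decides $L$ in space $O(\log\log n)$ and time $n\polylog n$.
\item For every $\epsilon\le 1/4000$ and every sufficiently large $n$, every $\epsilon$-tester for $L$ makes more than $n/4000$ queries on inputs of length $n$. This holds for adaptive testers with two-sided error. Quantum testers need more than $n/8000$ queries.
\end{enumerate}
\end{theorem}

The space bound holds on every input, accepted or not. We have not optimized the constants. Together with the results quoted above, Theorem~\ref{thm:main} gives the following dichotomy.

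\begin{corollary}\label{cor:dichotomy}
If $s(n)=o(\log\log n)$, then every language in $\DSPACE(s)$ is testable with $O_\epsilon(1)$ queries. If $s(n)=\Omega(\log\log n)$, then some language in $\DSPACE(s)$ has query complexity $\Theta(n)$. In particular, Conjecture~\ref{conj} fails for every $s$ with $s(n)=\Omega(\log\log n)$ and $s(n)=o(\log n)$.
\end{corollary}

\paragraph{Intermediate query complexities.}
The jump concerns the hardest language in the class. Individual languages at the threshold realize every rational exponent.

\begin{theorem}\label{thm:exponents}
For every rational $\alpha\in(0,1)$, there is a language in $\DSPACE(\log\log n)$ whose query complexity, for every sufficiently small fixed $\epsilon$, is $n^{\alpha}$ up to polylogarithmic factors.
\end{theorem}

\paragraph{Automata and branching programs.}
Newman~\cite{New02} showed that a property decided by an oblivious read-once branching program of width $w$ can be tested with a number of queries that depends only on $w$ and $\epsilon$. Our construction shows that this dependence must be superpolynomial in $\log w$, the memory of the program.

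\begin{corollary}\label{cor:bp}
For all large $n$, there is a subset of $\{0,1\}^n$ that requires $\Omega(n)$ queries to test and is decided, on inputs of length $n$, by each of the following:
\begin{enumerate}
\item a two-way deterministic finite automaton with $\polylog n$ states;
\item an oblivious read-once branching program of width $2^{\polylog n}$.
\end{enumerate}
\end{corollary}

\begin{table}[htbp]
\caption{Worst-case query complexity of languages in $\DSPACE(s)$, for small constant $\epsilon$}
\label{table}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Space $s(n)$ & Previously known & Conjectured & This paper\\ \hline
$o(\log\log n)$ & $O(1)$ \cite{SHL65,AKNS01} & & \\ \hline
$\Theta(\log\log n)$ & at least $(\log n)^{\Omega(1)}$ \cite{LNS08} & $\polylog n$ & $\Theta(n)$\\ \hline
$\omega(\log\log n)$ and $o(\log n)$ & at least $2^{\Omega(s)}$ \cite{LNS08} & $2^{O(s)}$ & $\Theta(n)$\\ \hline
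\end{tabular}
\end{table}

\subsection{Related work}

Testing formal languages began with~\cite{AKNS01}, which also gives a context-free language requiring $\Omega(\sqrt n)$ queries. Bathie, Fijalkow, and Mascle~\cite{BFM25} classified the regular languages by their nonadaptive one-sided query complexity. Lachish and Newman~\cite{LN05} proved a polylogarithmic lower bound for a deterministic counter automaton. Parenthesis languages were studied in~\cite{PRR03,FMS18}, and recently by Jackman, Palit, and Raskhodnikova~\cite{JPR26} and Strauss~\cite{Str26}. Nonregular deterministic context-free languages need logarithmic space~\cite{AGM92}, so lower bounds for them do not bear on Conjecture~\ref{conj}.

Among nonuniform models, read-twice branching programs of constant width~\cite{FNS04} and read-once programs of quadratic size~\cite{BW03} need not be testable with constantly many queries. Goldreich, Gur, and Rothblum~\cite{GGR18} showed that small read-once programs do admit efficient proofs of proximity.

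Codes with large distance and large dual distance are a standard source of testing lower bounds~\cite{BHR05,LNS08}. Recursively composed hard instances appear in work on edit distance~\cite{AKO10} and on read-once formulas~\cite{FGL12}. The closest construction that we know is due to Ben-Eliezer, Fischer, Levi, and Rothblum~\cite{BFLR20}. They iterate a polynomial-based secret-sharing encoding a constant number of times to obtain hard properties with very short proofs of proximity. We need about $\log n/\log\log n$ iterations, so we cannot afford to lose a constant factor in each one.

\subsection{Technical ideas and challenges}

We encode a secret by a random word, and the language consists of the encodings of the secret $0$. Two properties give the lower bound. \emph{Distance} says that the encodings of some nonzero secret are far from all encodings of $0$. \emph{Privacy} says that a small constant fraction of the positions cannot tell these two secrets apart. Shamir's scheme~\cite{Sha79} has both properties, but a machine with $O(\log\log n)$ space can check it directly only at polylogarithmic length.

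\paragraph{Recursing with a small loss.}
Our recursion resembles that of Chandramouleeswaran, Newman, Pelleg, and Varma~\cite{CNPV25}. Their $(1,2,3)$-freeness tester splits the domain into polylogarithmically many blocks and lets each level lose only an $O(1/\log n)$ fraction of the distance. A constant distance then survives all the levels. Their $(1,3,2)$-freeness tester, following~\cite{NV24}, also cuts the values into layers and counts boxes in the resulting grid of blocks and layers. Our hard instance has a similar design. Our proofs do not depend on their theorems.

The natural first attempt is to share the secret among $m=\polylog n$ blocks and recurse to depth $d$. If each level is private against a $\rho$ fraction of its blocks, its relative distance is at most about $1-\rho$. The recursion then has privacy $\rho^d$ and distance $(1-\rho)^d$, and these cannot both be constant.

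\paragraph{Layers.}
We give each node a label with $m$ layers, arranged so that the $g$-th layer is hidden from anyone who reads less than a $g/m$ fraction of the node's leaves. The children's layers form an $m\times m$ grid of boxes. Layer $g$ of the parent is shared among all $m^2$ boxes with threshold $gm$. A reader sees an initial segment of the layers in each child, and only the total number of boxes seen matters. Thus the fractions read in the children are \emph{averaged}, and privacy suffers no loss. Counting zero boxes shows that the relative distance drops by at most $2/m=O(1/\log n)$ per level.

Layers with different amounts of protection are familiar from generalized concatenated codes~\cite{BZ74}. The difficulty here is that each box receives a share from each of the parent's layers, so labels could grow by a factor of $m$ per level. Packing all $m$ symbols of a layer into one polynomial, as in Franklin and Yung~\cite{FY92}, keeps the label size fixed.

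\paragraph{Checking the recursion without a stack.}
The machine cannot store a root-to-leaf path, so it needs direct access to every label. Writing the labels in the input would reveal them to the tester. Instead, each label is the sum of additive shares, one in every leaf below its node. The machine recovers an entry in one sweep. The tester learns nothing from these shares unless it reads all the leaves below the node, and in that case our privacy invariant already concedes the whole label.

\subsection{Conclusions and open directions}

Beyond the regular languages, a bound on space gives no asymptotic bound on query complexity other than the trivial one. Two questions about one-way computation remain.
\begin{enumerate}
\item \textbf{Polynomial width.} Does every oblivious read-once branching program of width $n^{O(1)}$ admit a tester with $o(n)$ queries? Our programs have quasipolynomial width.
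\item \textbf{Dependence on the width.} Corollary~\ref{cor:bp} gives a lower bound of $2^{(\log w)^{\Omega(1)}}$ for width $w$, while the tester of~\cite{New02} is exponential in a power of $w$. Is the right dependence polynomial in $w$?
\end{enumerate}

\subsection{Organization}

Section~\ref{sec:prelim} fixes the models and recalls facts about Reed--Solomon codes. Section~\ref{sec:sharing} presents the secret-sharing scheme. Section~\ref{sec:lb} defines the hard language and proves the lower bound, and Section~\ref{sec:space} gives the machine that decides it. Section~\ref{sec:final} derives the results stated above. A standard binary encoding is constructed in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and $[m]=\{1,\dots,m\}$. The class $\DSPACE(s)$ consists of the languages decided by a deterministic Turing machine with a two-way read-only input tape that uses $O(s(n))$ work cells on every input of length $n$.

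\subsection{Testers and indistinguishability}

A word of length $n$ is \emph{$\epsilon$-far} from $L$ if it differs in at least $\epsilon n$ positions from every word of length $n$ in $L$. An \emph{$\epsilon$-tester} is given $n$ and query access to the word. It accepts words in $L$, and rejects $\epsilon$-far words, with probability at least $2/3$. We place no restriction on its computation.

Two distributions on words of length $n$ are \emph{$q$-indistinguishable} if their restrictions to every set of at most $q$ positions are identical. The following is folklore.

\begin{observation}\label{obs:yao}
Suppose that a distribution supported on $L$ and a distribution supported on words $\epsilon$-far from $L$ are $q$-indistinguishable. Then every $\epsilon$-tester for $L$ makes more than $q$ queries. Over the binary alphabet, every quantum $\epsilon$-tester makes more than $q/2$ queries.
\end{observation}

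\begin{proof}
The acceptance probability of a randomized algorithm with at most $q$ adaptive queries is a linear combination of functions that each depend on at most $q$ positions. The same is true of a quantum algorithm with at most $q/2$ queries, whose acceptance probability is a polynomial of degree at most $q$~\cite{BBC+01}. So the expected acceptance probability is the same under both distributions.
\end{proof}

\subsection{Reed--Solomon codes}

Let $\F$ be a finite field and $I$ an index set with $|I|\le|\F|$. Identify $I$ with the first $|I|$ elements of $\F$ in a fixed order. The code $\RS(I,k)\subseteq\F^I$ consists of the evaluations on $I$ of all polynomials of degree less than $k$. We use three standard facts.
\begin{itemize}
\item[(R1)] Any $k$ or fewer coordinates of a uniformly random codeword are independent and uniform.
\item[(R2)] A nonzero codeword has fewer than $k$ zero coordinates.
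\item[(R3)] Given a procedure that returns any requested coordinate of a vector, one can test membership in the code, and evaluate the interpolating polynomial at any point, while storing only $O(1)$ further field elements and indices.
\end{itemize}
For (R3), apply Lagrange's formula to the first $k$ coordinates, accumulating its sums and products one term at a time, and compare the result with each remaining coordinate.

\section{Layered secret sharing on a tree}\label{sec:sharing}

Throughout this section, $m$ is a positive integer and $\F$ is a field with at least $m(m+1)$ elements. A \emph{label} is a matrix $x\in\F^{m\times m}$. Its $g$-th row is called its $g$-th \emph{layer}.

\subsection{One level of the recursion}

Let $x$ be the label of a parent and $y_1,\dots,y_m$ the labels of its children. For each $g\in[m]$, define a vector $W_g$ indexed by $I=\{0,\dots,m\}\times[m]$ as follows:
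\[
W_g(0,h)=x[g,h],\qquad W_g(i,h)=y_i[h,g]\qquad (i,h\in[m]).
\]
Thus $W_g$ contains layer $g$ of the parent, together with one symbol from every layer of every child. Each entry of each of these labels occurs in exactly one of $W_1,\dots,W_m$.

\begin{definition}[Consistent labels]\label{def:consistent}
The labels $y_1,\dots,y_m$ are \emph{consistent} with $x$ if $W_g\in\RS(I,(g+1)m)$ for every $g\in[m]$.
\end{definition}

To \emph{share} $x$, choose each $W_g$ independently and uniformly among the codewords whose coordinates $(0,\cdot)$ equal layer $g$ of $x$. Such codewords exist by (R1).

\begin{claim}\label{clm:private}
Let $h_1,\dots,h_m\in\{0,\dots,m\}$, and let $h\le m$ be an integer with $\sum_i h_i\le (h+1)m$. When $x$ is shared, the joint distribution of the first $h_i$ layers of $y_i$, over all $i\in[m]$, depends only on the first $h$ layers of $x$.
\end{claim}

\begin{proof}
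These layers contain exactly $\sum_i h_i$ coordinates of each $W_g$, and the vectors $W_g$ are independent. For $g\le h$, the distribution of $W_g$ depends only on layer $g$ of $x$. For $g>h$, we see at most $gm$ coordinates of $W_g$. Together with the $m$ coordinates $(0,\cdot)$, these are at most $(g+1)m$ coordinates. By (R1), the coordinates that we see are uniform, whatever the value of $x$.
\end{proof}

For a label $x$, let $\lambda(x)\in\{0,\dots,m\}$ be the largest integer such that the first $\lambda(x)$ layers of $x$ are zero. In particular, $\lambda(0)=m$.

\begin{claim}\label{clm:drift}
If $y_1,\dots,y_m$ are consistent with $x$, then $\frac1m\sum_i\lambda(y_i)\le\lambda(x)+2$.
\end{claim}

\begin{proof}
This is trivial if $x=0$. Otherwise let $g=\lambda(x)+1$. Layer $g$ of $x$ is nonzero, so $W_g$ is a nonzero codeword. We have $W_g(i,h)=0$ whenever $i\in[m]$ and $h\le\lambda(y_i)$. By (R2), $\sum_i\lambda(y_i)<(g+1)m=(\lambda(x)+2)m$.
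\end{proof}

\subsection{The recursive scheme}

Consider the complete $m$-ary tree of height $d$, with $N=m^d$ leaves of height $0$. An \emph{assignment} $z$ gives every leaf $u$ a \emph{record} $z(u)=(z_0(u),\dots,z_d(u))$ consisting of $d+1$ labels. It determines a label for every node $v$: if $v$ has height $j$, then
\begin{equation}\label{eq:label}
\lab(v)=\sum_{u\text{ a leaf below }v} z_j(u).
\end{equation}
Here a leaf counts as being below itself. An assignment is \emph{valid} if, at every internal node, the labels of the children are consistent with the label of the node. The valid assignments form a vector space, and each $\lab(v)$ is a linear function on it.

For a label $x$, we define a distribution $\mathcal R(x)$ on valid assignments with root label $x$.
\begin{enumerate}
\item Give the root the label $x$. Going down the tree, share the label of each internal node among its children, with independent randomness.
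\item Independently for each node $v$, of height $j$, choose the labels $z_j(u)$ for the leaves $u$ below $v$ uniformly subject to~\eqref{eq:label}.
\end{enumerate}

\begin{lemma}[Distance]\label{lem:distance}
Suppose that the root label of a valid assignment is nonzero in one of its first $g$ layers. Then at least $\bigl(1-\frac{g+2d}{m}\bigr)N$ leaves have a nonzero record.
\end{lemma}

\begin{proof}
The root has $\lambda<g$. By Claim~\ref{clm:drift}, the average of $\lambda(\lab(v))$ over the nodes of a level increases by at most $2$ from one level to the next. Its average over the leaves is therefore at most $g+2d$. A leaf with a zero record has label $0$ and so contributes $m$. Hence at most a $(g+2d)/m$ fraction of the leaves have a zero record.
\end{proof}

\begin{lemma}[Privacy]\label{lem:privacy}
Let $S$ be a set of leaves. Under $\mathcal R(x)$, the joint distribution of the records of the leaves in $S$ depends only on the first $\lfloor m|S|/N\rfloor$ layers of $x$.
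\end{lemma}

\begin{proof}
For a node $v$ of height $j$, let $S_v$ be the set of leaves of $S$ below $v$. Put
\[
h(v)=\left\lfloor \frac{m|S_v|}{m^{j}}\right\rfloor,
\qquad
\view(v)=\bigl(z_0(u),\dots,z_j(u)\bigr)_{u\in S_v}.
\]
The process that generates $\view(v)$ from $\lab(v)$ uses only the randomness of the subtree of $v$. We prove by induction on $j$ that the distribution of its output depends only on the first $h(v)$ layers of $\lab(v)$. The lemma is the case of the root.

The statement is trivial if $S_v$ is empty. It is also trivial if $S_v$ contains all the leaves below $v$, since then $h(v)=m$. These two cases cover $j=0$.

Otherwise, some summand of~\eqref{eq:label} is unseen. The labels $z_j(u)$ for $u\in S_v$ are then uniform, and independent of the rest of $\view(v)$. The rest consists of $\view(v_1),\dots,\view(v_m)$, where $v_1,\dots,v_m$ are the children of $v$. Given the children's labels, these views are independent. By induction, the distribution of $\view(v_i)$ depends only on the first $h(v_i)$ layers of $\lab(v_i)$. Moreover,
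\[
\sum_{i=1}^m h(v_i)\;\le\;\sum_{i=1}^m\frac{m|S_{v_i}|}{m^{j-1}}\;=\;m\cdot\frac{m|S_v|}{m^j}\;<\;m\,(h(v)+1).
\]
By Claim~\ref{clm:private}, the joint distribution of those layers depends only on the first $h(v)$ layers of $\lab(v)$.
\end{proof}

For even $m$, let $e$ be the label with $e[m/2,1]=1$ and all other entries zero.

\begin{corollary}\label{cor:sharing}
Let $m$ be even and $d\le m/16$.
\begin{enumerate}
\item A valid assignment with root label $e$ and a valid assignment with root label $0$ differ in the records of at least $3N/8$ leaves.
\item The records of any set of fewer than $N/2$ leaves have the same distribution under $\mathcal R(0)$ and $\mathcal R(e)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, apply Lemma~\ref{lem:distance} with $g=m/2$ to the difference of the two assignments. For the second, apply Lemma~\ref{lem:privacy} and note that $0$ and $e$ agree in their first $m/2-1$ layers.
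\end{proof}

\section{A linear lower bound for testing}\label{sec:lb}

We first define a language $L^*$ over the alphabet $\{0,1,\hash,\sep\}$. We pass to the binary alphabet in Section~\ref{sec:final}.

\subsection{Parameters and the encoding of a record}

Fix a sufficiently large constant $\nu_0$. For $n\ge 2^{\nu_0}$, let $\nu=\lfloor\log n\rfloor$, and let $m$ be the smallest power of two with $m\ge16\nu$. Set
\[
d=\left\lfloor\frac{\nu}{\log m}\right\rfloor-4,\qquad N=m^d,\qquad B=\lfloor n/N\rfloor,\qquad r=5\log m,\qquad b=3r\left\lfloor\frac{B}{6r}\right\rfloor .
\]
Let $\F$ be the field with $2^r=m^5$ elements, represented using the lexicographically first irreducible binary polynomial of degree $r$. These choices give
\begin{equation}\label{eq:params}
m<32\nu,\qquad d\le m/16,\qquad m^4\le B<m^5,\qquad B/3\le b\le B/2,\qquad NB\ge n/2.
\end{equation}
For the bounds on $B$, note that $2^\nu/N$ lies between $m^4$ and $m^5/2$.

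A record consists of $K=(d+1)m^2\le m^3$ field elements. We store it in $b$ bits using the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:leaf}
With the parameters above and any $K\le m^3$, there are a set $C\subseteq\{0,1\}^b$ and a surjective map $\Dec\colon C\to\F^K$ with the following properties.
\begin{enumerate}
\item Two words of $C$ with different images under $\Dec$ differ in at least $b/100$ positions.
\item For every set of at most $b/100$ positions, the restriction to that set of a uniformly random word of $\Dec^{-1}(z)$ has a distribution that does not depend on $z$.
\item Given $m$, $B$, $K$, and read access to a word, one can decide membership in $C$ and compute any entry of $\Dec$ in space $O(\log m)$ and time $m^{O(1)}$.
\end{enumerate}
\end{lemma}

\subsection{The language}

Number the leaves of the tree $0,\dots,N-1$ from left to right. Let $\bin(u)$ be the binary representation of $u$ without leading zeros, with $\bin(0)=0$. A word of length $n\ge2^{\nu_0}$ is \emph{well-formed} if it is the concatenation, for $u=0,\dots,N-1$, of \emph{blocks}
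\[
\hash\ \bin(u)\ \sep\ p_u\ 0\cdots0,\qquad p_u\in\{0,1\}^b.
\]
The trailing zeros pad block $u$ to length $B+1$ if $u<(n\bmod N)$, and to length $B$ otherwise. There is room for this because $\nu+2+b\le B$. We call $\bin(u)$ the \emph{address} and $p_u$ the \emph{payload} of the block. The length $n$ determines the positions of all payloads and all the symbols outside them.

\begin{definition}\label{def:language}
The language $L^*$ consists of the well-formed words in which every payload belongs to $C$ and the records $z(u)=\Dec(p_u)$ form a valid assignment with root label $0$.
\end{definition}

\subsection{The hard distributions}

For a label $x$, let $\mathcal D(x)$ be the following distribution on well-formed words of length $n$. Draw an assignment $z$ from $\mathcal R(x)$, and then draw each $p_u$ independently and uniformly from $\Dec^{-1}(z(u))$. Clearly $\mathcal D(0)$ is supported on $L^*$.

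\begin{lemma}\label{lem:hard}
Every word in the support of $\mathcal D(e)$ is $(1/1600)$-far from $L^*$. The distributions $\mathcal D(0)$ and $\mathcal D(e)$ are $(n/1600)$-indistinguishable.
\end{lemma}

\begin{proof}
Take a word in the support of $\mathcal D(e)$ and a word of $L^*$ of the same length. Their payloads occupy the same positions. By Corollary~\ref{cor:sharing}, their records differ in at least $3N/8$ leaves. By Lemma~\ref{lem:leaf} and~\eqref{eq:params}, their Hamming distance is at least
\[
\frac{3N}{8}\cdot\frac{b}{100}\;\ge\;\frac{NB}{800}\;\ge\;\frac{n}{1600}.
\]

Now fix a set $Q$ of at most $n/1600$ positions. By~\eqref{eq:params}, $Nb/200\ge n/1200$, so $|Q|<Nb/200$. Call a leaf \emph{heavy} if its payload contains more than $b/100$ positions of $Q$. There are fewer than $N/2$ heavy leaves.

Given the assignment, the payloads are independent. For a leaf that is not heavy, the distribution of its bits in $Q$ does not depend on its record, by Lemma~\ref{lem:leaf}. The symbols outside the payloads are fixed. So the distribution of the word on $Q$ is determined by the joint distribution of the records of the heavy leaves. By Corollary~\ref{cor:sharing}, this is the same under $\mathcal R(0)$ and $\mathcal R(e)$.
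\end{proof}

\section{Deciding the language in space $O(\log\log n)$}\label{sec:space}

\begin{lemma}\label{lem:space}
A deterministic Turing machine decides $L^*$ in space $O(\log\log n)$ and time $n\polylog n$.
\end{lemma}

\begin{proof}
The machine works in four stages and rejects as soon as a check fails. The first two stages check that the input is well-formed. They must not use too much space on a malformed input, and for this we use the binary counter argument of~\cite{SHL65}.

\paragraph{Stage 1: Addresses.}
Using only its finite control, the machine checks that the input is a nonempty sequence of blocks of the form $\hash\{0,1\}^+\sep\{0,1\}^*$, and that the first address is $0$.

It then checks, from left to right, that each address is the binary representation of the successor of the previous one. It compares the two addresses digit by digit, starting at the least significant end. It stores only a digit index and a carry, and it uses the delimiters to move between the two blocks. It rejects if the new address is more than one digit longer than the previous one. The previous address has already been verified to be $\bin(u)$ for some $u<n$. Hence the digit index is at most $\log n+O(1)$, on every input.

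Finally, the machine checks that the last address consists only of ones, and stores its length $\mu$. There are now exactly $2^\mu$ blocks, so $\mu\le\log n$.

\paragraph{Stage 2: Lengths.}
The machine measures the blocks one at a time and rejects if a length exceeds $(64\mu)^5$. No well-formed word is rejected here. Indeed, such a word has $\mu=d\log m>\nu-5\log m\ge\nu/2$, and hence $B+1\le m^5\le(64\mu)^5$.

Let $B$ be the length of the last block. The machine checks that a possibly empty run of blocks of length $B+1$ is followed only by blocks of length $B$. It follows that $B=\lfloor n/2^\mu\rfloor$ and $\lfloor\log n\rfloor=\mu+\lfloor\log B\rfloor$. So the machine can compute $\nu$, and it checks that $\nu\ge\nu_0$. It computes $m,d,r,b$ and checks that $\mu=d\log m$. It then checks that every $\sep$ is followed, within its block, by $b$ bits and then only zeros.

The input passes these checks exactly when it is well-formed. All the stored numbers are bounded by a polynomial in $\mu$.

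\paragraph{Stage 3: Payloads.}
The machine checks that every payload belongs to $C$, using Lemma~\ref{lem:leaf}. It reaches any bit of the current payload by counting from the $\sep$ of the current block. From now on it can compute any entry of the record of the current block in space $O(\log m)$.

\paragraph{Stage 4: Consistency.}
Leaf $u$ is the first leaf of a node of height $j$ exactly when $m^j$ divides $u$. The machine can test this by inspecting the last $j\log m$ digits of the address, treating missing digits as zeros. We call such a block a \emph{$j$-boundary}. The machine represents a node $v$ by keeping its height $j$ on the work tape and keeping the input head in the first block of $v$. It never stores the address of $v$.

To compute the entry $\lab(v)[g,h]$, the machine sweeps to the right and adds up the entries $z_j(u)[g,h]$. It stops just before the next $j$-boundary, or at the end of the input. It then returns by moving left to the nearest $j$-boundary. To compute an entry of the label of the $i$-th child of $v$, it first moves to that child by counting $(j-1)$-boundaries. It computes the entry as before, and again returns to the nearest $j$-boundary on the left.

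The machine can thus obtain any coordinate of any vector $W_g$ at the node $v$, and end with its head where it began. By (R3), it can check all the conditions of Definition~\ref{def:consistent} at $v$. It does so for each $j\in[d]$ and each node of height $j$, from left to right. Finally, it accepts if every entry of the root label is zero.

\paragraph{Resources.}
These procedures are nested to constant depth, and each stores $O(1)$ field elements and integers of size $m^{O(1)}$. The total space is $O(\log m)=O(\log\log n)$. Stages 1 and 2 cross each input position $\polylog n$ times. Stages 3 and 4 visit each block $m^{O(1)}$ times and spend $m^{O(1)}$ steps per visit. The total time is $n\polylog n$.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Encode the four letters by the four pairs of bits. Let $L$ consist of the encodings of the words of $L^*$, each optionally followed by one extra $0$. The machine of Lemma~\ref{lem:space} decides $L$ after a change to its finite control.

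For a large $n$, encode the distributions $\mathcal D(0)$ and $\mathcal D(e)$ on words of length $\lfloor n/2\rfloor$, and append a $0$ if $n$ is odd. Different letters have different encodings, and each bit depends on at most one letter. Also $\lfloor n/2\rfloor/1600\ge n/4000$. By Lemma~\ref{lem:hard}, the first distribution is supported on $L$, the second is supported on words that are $(1/4000)$-far from $L$, and the two are $(n/4000)$-indistinguishable. Now apply Observation~\ref{obs:yao}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $s(n)=o(\log\log n)$, then every language in $\DSPACE(s)$ is regular~\cite{SHL65,HU69}, and so is testable with $O_\epsilon(1)$ queries~\cite{AKNS01}. If $s(n)=\Omega(\log\log n)$, then $\DSPACE(s)$ contains the language of Theorem~\ref{thm:main}. If in addition $s(n)=o(\log n)$, the conjectured bound is $2^{O(s(n))}=n^{o(1)}$.
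\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Keep the format of Section~\ref{sec:lb}, and let $d'=\lceil\alpha d\rceil$. Divide the $N$ blocks into consecutive \emph{segments} of $m^{d'}$ blocks. A segment has length $\Theta(m^{d'}B)$, which is $n^\alpha$ up to polylogarithmic factors. Use records with $d'+1$ labels, and require each segment to encode a valid assignment with root label $0$ on a tree of height $d'$. The machine of Lemma~\ref{lem:space} decides this language if Stage 4 stops at height $d'$ and checks that every label at that height is zero.

For the lower bound, draw the segments independently, either all with root label $0$ or all with root label $e$. Applying Corollary~\ref{cor:sharing} in each segment, the proof of Lemma~\ref{lem:hard} shows that words of the second kind are $(1/1600)$-far from the language. It also shows that the two distributions agree on every set of fewer than $m^{d'}b/200$ positions.

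For the upper bound, note that once $n$ is fixed, membership is a conjunction of satisfiable conditions, one for each segment. In an $\epsilon$-far word, the segments that violate their conditions must therefore cover at least $\epsilon n$ positions. It suffices to sample $O(1/\epsilon)$ positions and read the segments that contain them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bp}]
Take $L\cap\{0,1\}^n$ from Theorem~\ref{thm:main}. On inputs of length $n$, the machine has $t=2^{O(\log\log n)}$ configurations apart from the position of its input head. It therefore acts as a two-way deterministic automaton with $t=\polylog n$ states. Such an automaton is equivalent to a one-way deterministic automaton with $2^{O(t\log t)}$ states~\cite{She59}. Unrolling the latter for $n$ steps gives the branching program.
\end{proof}

\appendix

\section{Missing proofs from Section~\ref{sec:lb}}\label{app}

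We prove Lemma~\ref{lem:leaf} by concatenating a Reed--Solomon code with a short binary code. The binary code comes from an ensemble with $O(r)$-bit descriptions, in the manner of the Wozencraft ensemble used by Justesen~\cite{Jus72}. This lets the machine find it by exhaustive search.

Identify $\F^3$ with $\{0,1\}^{3r}$ through the coefficient representation of $\F$. This identification is linear over $\F_2$. The \emph{weight} of a vector is its number of nonzero bits, and $\langle\cdot,\cdot\rangle$ is the standard bilinear form on $\F^3$.

\begin{claim}\label{clm:inner}
There are nonzero vectors $a,a'\in\F^3$ with $\langle a,a'\rangle=0$ such that:
\begin{enumerate}
\item every nonzero vector of the plane $P=\{y\in\F^3:\langle y,a'\rangle=0\}$ has weight greater than $r/8$;
\item for a uniformly random $\rho\in\F$, any $r/8$ or fewer bits of $\rho a$ are independent and uniform.
\end{enumerate}
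\end{claim}

\begin{proof}
Choose $(a,a')$ uniformly among the orthogonal pairs of nonzero vectors. Every nonzero vector is orthogonal to exactly $|\F|^2-1$ nonzero vectors, so each of $a$ and $a'$ is a uniformly random nonzero vector. In particular, each of them lies in any fixed proper $\F$-subspace with probability at most $2^{-r}$. The number of sets of at most $r/8$ bit positions, out of $3r$, is at most $(24\cdot2.72)^{r/8}\le2^{0.8r}$.

The first item fails only if $a'$ is orthogonal to a nonzero vector of weight at most $r/8$. This has probability at most $2^{-0.2r}$.

The line $\F a$ is a binary linear space. So the second item fails only if some parity $\chi$ of a nonempty set of at most $r/8$ bits vanishes on $\F a$. For a fixed $\chi$, the set $\{y:\chi(\rho y)=0\text{ for all }\rho\in\F\}$ is a proper $\F$-subspace. Hence the second item also fails with probability at most $2^{-0.2r}$. Since $r>5$, both items hold for some pair.
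\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leaf}]
Let $(a,a')$ be the lexicographically first pair satisfying Claim~\ref{clm:inner}, and let $a''$ be the first vector of $P\setminus\F a$. Since $a\in P$, every vector of $P$ has a unique representation $ca''+\rho a$ with $c,\rho\in\F$.

Put $\ell=b/(3r)$ and $k=\lfloor\ell/2\rfloor$. By~\eqref{eq:params}, for large $\nu_0$ we have $k-K\ge\ell/4$ and $K+\ell\le|\F|$. Let $\xi_1,\dots,\xi_\ell,\eta_1,\dots,\eta_K$ be the first $\ell+K$ elements of $\F$. Define $C$ to be the set of words
\[
\bigl(f(\xi_1)a''+\rho_1a,\ \dots,\ f(\xi_\ell)a''+\rho_\ell a\bigr),
\]
where $f$ is a polynomial of degree less than $k$ and $\rho_1,\dots,\rho_\ell\in\F$. We call the $\ell$ components \emph{cells}. The word determines $f$ and all the $\rho_i$. Let $\Dec$ map it to $(f(\eta_1),\dots,f(\eta_K))$. This map is surjective because $K\le k$.

\emph{Distance.} Two words with different images come from different polynomials. By (R2), these polynomials differ at more than $\ell/2$ of the points $\xi_i$. In each corresponding cell, the two words differ by a nonzero vector of $P$. Their distance is therefore at least $(\ell/2)(r/8)=b/48$.

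\emph{Privacy.} In a uniformly random word of $\Dec^{-1}(z)$, the polynomial $f$ is uniform subject to its values at the points $\eta_j$, and the $\rho_i$ are independent and uniform. A set of at most $b/100$ positions meets at most $0.24\ell\le k-K$ cells in more than $r/8$ positions. By (R1), the values $f(\xi_i)$ in those cells are independent and uniform, whatever the value of $z$. In every other cell, the selected bits are uniform even given $f$, by Claim~\ref{clm:inner}, and they are independent of all the other cells. So the distribution of the selected bits does not depend on $z$.

\emph{Space.} The irreducible polynomial defining $\F$ and the vectors $a,a',a''$ have $O(r)$ bits each. The properties required of them can be checked by enumerating a constant number of $O(r)$-bit objects. They can therefore be found in space $O(r)$ and time $2^{O(r)}$. Within the same bounds, one can test whether a cell belongs to $P$ and recover its coefficient $c$, by trying all pairs $(c,\rho)$. Membership in $C$ and the entries of $\Dec$ then follow from (R3). Since $r=5\log m$, this takes space $O(\log m)$ and time $m^{O(1)}$.
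\end{proof}

\end{document}
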